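\documentclass[pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\beqa}{\begin{eqnarray}}
\newcommand{\eeqa}{\end{eqnarray}}

\begin{document}

\title{Velocity, Line Shape and Algebraic Decay of Collisionless Sound\\
in the 2D BCS-BEC Crossover}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We calculate the low-temperature propagator of long-wavelength
collisionless sound in a two-dimensional Fermi superfluid, to all orders
in the interaction between phonons and at any point of the BCS-BEC
crossover. We diagonalize the Hamiltonian of nearly collinear phonons by
Bethe ansatz and, under the usual hypotheses of the hydrodynamics of
integrable systems, we solve the kinetic equation of its quasi-particles
in closed form. The sound pole is replaced by a square-root branch point,
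so that the wave decays as $t^{-1/2}$ and has no damping rate. Its
asymptotic velocity exceeds the zero-temperature one by a term
proportional to $T^2$. The coefficient is fixed by a cubic equation and
stays finite where the acoustic branch turns from concave to convex and
perturbation theory diverges.
\end{abstract}

\maketitle

\section{Introduction}

Fermi gases confined to a plane can be cooled into the superfluid phase
over a wide range of the pair binding energy $\epsilon_B$ \cite{ries},
and sound waves have been followed in uniform samples \cite{bohlen}.
Salasnich, Marchetti and Toigo \cite{smt} showed that phase and amplitude
fluctuations at the Gaussian level give the sound velocity
$c_s=v_F/\sqrt{2}$, with $v_F$ the Fermi velocity (see also
\cite{marini}). From a thermodynamic formula they found that it hardly
depends on the temperature $T$. Later work went beyond mean field for the
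zero-temperature equation of state and acoustic branch
\cite{he,shi,vanloon}. At finite temperature the two-fluid velocities
\cite{bighin,tononi} and the damping by broken pairs \cite{lumbeeck}
have been calculated.

At low temperature broken pairs are exponentially rare, and sound
interacts only with thermal phonons. In two dimensions (2D) this
interaction is not a small perturbation. Castin, Serafin and Sinatra
\cite{css} discovered that the golden rule for Landau damping
\cite{chung} fails even for $T\to 0$. They proposed an approximate
resummation in which the fourth order is regularized by hand, and to our
knowledge this is the most advanced treatment available. The difficulty
is greatest in the BCS-BEC crossover, because the curvature of the
acoustic branch changes sign \cite{vanloon} and the perturbative results
diverge at that point.

Here we obtain the long-wavelength sound propagator in closed form, for
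every curvature and every phonon coupling. The result is
Eq.~(\ref{main}), and the corresponding sound velocity is
Eq.~(\ref{velocity}). We start from the observation that nearly collinear
phonons are described by the quantum version of the
Kadomtsev-Petviashvili (KP) equation \cite{kp}. Kozlowski, Sklyanin and
Torrielli \cite{kst} introduced this model, found its two-body scattering
matrix, and verified a Bethe ansatz for it in the eight lowest sectors
(see also \cite{paletta}). We construct its thermodynamics and its
kinetic theory, following the ideas of the thermodynamic Bethe ansatz
\cite{yang,takahashi} and of generalized hydrodynamics \cite{ghd}. A
kinetic theory for a different KP system, the classical gas of line
solitons, is given in Ref.~\cite{biondini}.

The derivation rests on three standard physical hypotheses, which we do
not prove: (i) low-energy power counting for the phonon Hamiltonian;
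(ii) the string form of the Bethe states of a large system; (iii) the
Landau kinetic equation for the exact quasi-particles at long wavelength.
Given these, no expansion in the coupling or other approximation is made.

Section II sets up the effective Hamiltonian and Section III recalls what
perturbation theory gives. In Section IV we find the exact
quasi-particles, and in Section V their energy at finite temperature.
The kinetic equation is solved in Section VI, where the solution is also
tested. Section VII describes the sound line from the BCS to the BEC
regime.

\section{Formalism for phonons in two spatial dimensions}

We consider a uniform 2D superfluid of atoms of mass $m$ and density $n$,
in a periodic box of area $L_xL_y$, at a temperature far below both the
pairing gap and $mc_s^2$. From now on $c_s$ is the exact zero-temperature
sound velocity, and we use units $\hbar=k_B=m=c_s=1$.

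Once fermions and amplitude fluctuations are integrated out, the phase of
the order parameter obeys quantum hydrodynamics \cite{khala,son}. The
quadratic part of the Hamiltonian has the spectrum
$|{\bf k}|+\gamma|{\bf k}|^3/8$, which defines the curvature $\gamma$.
The cubic part is fixed by Galilean invariance and by the equation of
state. For waves that travel in the same direction its density is
$(1+\Lambda)\,\delta n^3/(3n^2)$, where
$\Lambda=\partial\ln c_s/\partial\ln n$ and
\beq
\delta n=\sum_{\bf k}\sqrt{n|{\bf k}|\over 2L_xL_y}
\left(b_{\bf k}\,e^{i{\bf k}\cdot{\bf r}}+{\rm h.c.}\right) .
\eeq

A sound wave along $x$ is nearly resonant with the thermal phonons
${\bf k}=(k,p)$ which have $k>0$, $k\sim T$ and $p\sim T^2$. Their
Hamiltonian is $P_x+H$, where $P_x$ is their total momentum along $x$ and
\beqa
H&=&\sum_{\bf k}\Big({p^2\over 2k}+{\gamma\over 8}k^3\Big)
b^\dagger_{\bf k}b_{\bf k}
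+{g\over 2}\sqrt{\pi\over 2L_xL_y}
\nonumber\\
&\times&\sum_{{\bf k},{\bf k}'}\sqrt{kk'(k+k')}
\big(b^\dagger_{{\bf k}+{\bf k}'}b_{\bf k}b_{{\bf k}'}+{\rm h.c.}\big) .
\label{ham}
\eeqa
The dimensionless coupling is
\beq
g^2={(1+\Lambda)^2\over \pi n}=2(1+\Lambda)^2\,{c_s^2\over v_F^2}\; .
\label{gdef}
\eeq
For these modes $\delta n/n\sim T^2$, so all three terms of $H$ are of
order $T^3$ per phonon. Lowering the temperature therefore does not
weaken the cubic term. Quartic vertices, higher gradients and the angular
dependence of the cubic vertex are smaller by a factor $T^2$. Thermal
phonons at large angles change the velocity by $O(T^3)$, whereas $H$
changes it by $O(T^2)$. Neglecting these contributions is hypothesis (i).

We write the retarded density response near the sound cone as
\beq
\chi(q,\omega)={n\over 2}\,G(W)\; ,\qquad W={\omega\over q}-1\; ,
\eeq
so that $G=1/W$ for free sound. We calculate $G$ in the limit $T\to 0$ at
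fixed $q/T$ and $W/T^2$, followed by $q/T\to 0$. With this order of
limits the collisions caused by the neglected terms drop out, which is
what we mean by collisionless sound. All processes contained in $H$ are
kept.

\section{Review of one-loop results}

Since $H\ll T$ for each phonon, the thermal weight reduces to
$e^{-P_x/T}$, with occupation numbers
\beq
f_0(k)={1\over e^{k/T}-1}\; .
\label{bose}
\eeq
A phonon at the small angle $v=p/k$ moves along $x$ with velocity
$3\gamma k^2/8-v^2/2$ relative to the sound wave. At lowest order
\cite{khala,chung,css} one has $G=1/(W-\Pi)$, with
\beqa
\Pi(W)&=&{\pi g^2\over 2}\int{dk\,dp\over(2\pi)^2}\,
{-k^2f_0'(k)\over W+v^2/2-3\gamma k^2/8}
\nonumber\\
&=&{g^2\over 4}\int_0^\infty dk\,
{-k^3f_0'(k)\over\sqrt{2W-3\gamma k^2/4}}\; .
\label{oneloop}
\eeqa
On the sound cone this gives
\beq
\Pi(i0)={\pi^2\over 6}\,{g^2T^2\over\sqrt{-3\gamma+i0}}\; .
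\label{golden}
\eeq
This is a velocity shift for a concave branch ($\gamma<0$) and Landau
damping for a convex one ($\gamma>0$). The expansion parameter
$g^2/|\gamma|^{3/2}$ does not contain $T$, and it is infinite at
$\gamma=0$.

\section{Bethe ansatz and exact quasi-particles}

The rescaling $(k,p,H)\to(tk,t^2p,t^3H)$ leaves Eq.~(\ref{ham})
unchanged, so in this section we take $L_x=2\pi$. The phonons with $k=j$
are then bosons of integer ``mass'' $j$ which move along $y$, and the
total mass $M=P_x$ is conserved \cite{kst}. On wavefunctions
$\psi_{j_1\dots j_N}(y_1,\dots,y_N)$ the Hamiltonian acts as
\beqa
H\psi&=&\sum_a\Big(-{\partial_a^2\over 2j_a}+{\gamma\over 8}j_a^3\Big)\psi
\nonumber\\
&+&{g\over 4}\sum_a\sum_{l=1}^{j_a-1}\sqrt{j_al(j_a-l)}\;\psi^{(a,l)}
\label{schro}\\
&+&{g\over 2}\sum_{a<b}\sqrt{j_aj_b(j_a+j_b)}\,
\delta(y_a-y_b)\,\psi^{[ab]} .
\nonumber
\eeqa
In $\psi^{(a,l)}$ particle $a$ is split into masses $l$ and $j_a-l$ at
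the same point, and in $\psi^{[ab]}$ particles $a$ and $b$ are merged.

We need the eigenstates for arbitrary $M$. To build them we use the
shuffle product \cite{feigin} of symmetric polynomials,
\beq
\alpha*\beta=\sum_{A,A'}\alpha(v_A)\,\beta(v_{A'})
\prod_{i\in A,\,i'\in A'}F(v_i-v_{i'})\; ,
\eeq
where the sum runs over the ways of dividing the variables between the
two factors, and
\beq
F(u)=u^2-B-{C\over u}\; .
\eeq
This product is associative and gives again a polynomial. Multiplication
by $D_1=\sum_iv_i$ or by $D_2=\sum_iv_i^2$ is a derivation of it. Let
$e_s=v^s$ be the monomials in one variable, and define $\alpha_1=e_0$ and
$j\alpha_{j+1}=[e_1,\alpha_j]$, with commutators taken in the product
$*$. We claim that
\beq
[\alpha_j,\alpha_l]=0\; ,\qquad
[D_1\alpha_j,\alpha_l]=jl\,\alpha_{j+l}\; ,
\label{rel1}
\eeq
\beqa
\Big(D_2-{D_1^2\over j}\Big)\alpha_j&=&{B\over 12}(j^3-j)\,\alpha_j
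\nonumber\\
&-&{C\over 2}\sum_{l=1}^{j-1}l(j-l)\,\alpha_l*\alpha_{j-l}\; .
\label{rel2}
\eeqa

To prove these identities in $M$ variables we use an auxiliary
Calogero-Sutherland model of $M$ particles. Its links with shuffle
algebras \cite{sv} and with the classical KP equation \cite{krichever}
are well known. Put $z_i=e^{ix_i}$, $\hat p_i=-i\partial/\partial x_i$
and $V_{ii'}=-Cz_iz_{i'}/(z_i-z_{i'})^2$, with $C=\ell(\ell-1)$ and
$\ell>1$. The operators
\beqa
H_2&=&{1\over 2}\sum_i\hat p_i^2+\sum_{i<i'}V_{ii'}\; ,
\\
H_3&=&{1\over 3}\sum_i\hat p_i^3+\sum_{i\neq i'}V_{ii'}\,\hat p_i
\eeqa
have common eigenstates labelled by partitions $\nu$, with eigenvalues
$\sum_i\mu_i^2/2$ and $\sum_i\mu_i^3/3$, where
$\mu_i=\nu_i+\ell(M+1-2i)/2$ \cite{op}. The power sums $A_j=\sum_iz_i^j$
commute, and $[[H_2,A_j],A_l]=jlA_{j+l}$. Direct commutation also gives
\beqa
&&[H_3,A_j]-{1\over j}[H_2,[H_2,A_j]]
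\nonumber\\
&&\quad={j^3\over 12}A_j+\sum_{i\neq i'}z_i^j
\Big(jV_{ii'}-i{\partial V_{ii'}\over\partial x_i}\Big)
\nonumber\\
&&\quad={j^3\over 12}A_j-{C\over 2}\sum_{l=1}^{j-1}l(j-l)
(A_lA_{j-l}-A_j)\; .\quad
\label{cs}
\eeqa
In the last step we used, for each pair of particles,
\beqa
&&(z-w)^3\sum_{l}l(j-l)z^lw^{j-l}
\nonumber\\
&&=zw\big[j(z-w)(z^j+w^j)-(z+w)(z^j-w^j)\big] .
\nonumber
\eeqa
The eigenstates are Jack polynomials times the ground state. By the Pieri
rule for monic Jack polynomials \cite{macdonald}, $A_1$ raises one
$\mu_{i'}$ by one unit with the amplitude
\beq
\prod_{i<i'}{(d-\ell)(d-1+\ell)\over d\,(d-1)}\; ,\qquad
d=\mu_i-\mu_{i'}\; .
\eeq
The $s$-fold commutator $E_s$ of $H_2$ with $A_1$ has the extra factor
$v_{i'}^s$, where $v_i=\mu_i+1/2$.

Take now $\nu$ with distinct parts, and consider the amplitude for a
product of $M$ operators $E_s$ to raise every $\mu_i$ once. With $B=1+C$,
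a pair $i<i'$ contributes $F(d)/(d^2-1)$ if $i'$ is raised first and
$F(-d)/(d^2-1)$ otherwise. Up to a common factor, the amplitude is thus
the shuffle product of the corresponding $e_s$. In this correspondence
$A_j$ becomes $\alpha_j$, because $jA_{j+1}=[E_1,A_j]$, while commutation
with $H_2$ and $H_3$ becomes multiplication by $D_1$ and $D_2+M/12$.
Since $\sum_ll(j-l)=(j^3-j)/6$, the operator identities give
Eqs.~(\ref{rel1}) and (\ref{rel2}) for $B=1+C$, any $C>0$, and all $v$ in
a lattice cone. Both sides are polynomials, homogeneous under
$(v,B,C)\to(tv,t^2B,t^3C)$. Hence they agree for all complex $v$, $B$
and $C$.

We now choose $B=3\gamma$ and $C=ig^2$, and for $y_1>\dots>y_N$ we set
\beqa
\psi_{j_1\dots j_N}&=&\phi_{j_1}(y_1)*\dots*\phi_{j_N}(y_N)\; ,
\nonumber\\
\phi_j(y)&=&-ig\sqrt{j}\;e^{iyD_1}\alpha_j\; .
\label{bethe}
\eeqa
The first of Eqs.~(\ref{rel1}) makes $\psi$ continuous. By the second,
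the kinetic energy of two particles of masses $j$ and $l$ contains
$\delta(y_a-y_b)$ multiplied by
$(i/2)g^2\sqrt{jl}\,(j+l)\,e^{iyD_1}\alpha_{j+l}$, which cancels the last
line of Eq.~(\ref{schro}). Equation (\ref{rel2}) then says that $\psi$ is
an eigenstate with energy $\sum_i(v_i^2/2+\gamma/8)$. It is periodic in
$y$ if
\beq
e^{iv_iL_y}\prod_{i'\neq i}S(v_i-v_{i'})=1\; ,\qquad
S(u)={F(u)\over F(-u)}\; .
\label{bae}
\eeq

We have $uF(u)=\prod_{a=1}^3(u+ih_a)$, where the $h_a$ solve
\beq
h^3+3\gamma\,h=g^2\; .
\label{cubic}
\eeq
For any $\gamma$ exactly one root is positive, and the other two have
negative real parts. We call the positive root $h$, and define
\beq
\lambda={g^2\over h}=h^2+3\gamma\; .
\label{lambda}
\eeq
The zero $F(-ih)=0$ removes the growing exponentials from
Eq.~(\ref{bethe}) when $j$ rapidities form a string $v+ihs$, with $v$
real and $s=-(j-1)/2,\dots,(j-1)/2$. Hypothesis (ii) is that the states
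of a large system are made of such strings \cite{takahashi}. A string has
energy $jv^2/2-h^2(j^3-j)/24+\gamma j/8$, which for large $j=k$ becomes
\beq
\epsilon_0(k,v)={kv^2\over 2}-{h^2k^3\over 24}\; .
\label{e0}
\eeq
The strings are the stable quasi-particles. At weak coupling they are
phonons if $\gamma<0$. If $\gamma>0$ they are bound states of phonons,
analogous to the rarefaction pulses of a 2D condensate \cite{jones}.

The scattering phase $\Theta$ of two strings of lengths $j\geq l$ and
relative rapidity $u$ is defined by
$e^{i\Theta}=\prod_{s,s'}S(u+ih(s-s'))$. Its total variation along the
real axis determines how states are counted, and is proportional to
$\sum_{a,s,s'}{\rm sgn}[{\rm Re}\,h_a+h(s-s')]$. Let $N_d=N_{-d}$ be the
number of pairs with $s-s'=d$, and recall that the real parts of the two
other roots add up to $-h$. For even $j-l$ the sum is $(N_0+N_1)-2N_0$,
and for odd $j-l$ it is $2N_{1/2}-2N_{1/2}$. The result is
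$-\delta_{jl}$, as for distinct species of bosons with a contact
repulsion inside each species. With the branch of $\Theta$ that vanishes
at large $|u|$, Eqs.~(\ref{bae}) therefore become
\beq
p_a=k_av_a+{1\over L_y}\sum_b\Theta_{ab}\; ,
\label{strings}
\eeq
where the $p_a$ are multiples of $2\pi/L_y$ with bosonic occupation.
There is one quasi-particle mode for each phonon mode $(k,p)$.

To evaluate $\Theta$ we note that
\beq
S(u)={\varphi(u+ih/2)\over\varphi(u-ih/2)}\; ,\qquad
\varphi(u)={u^2+h^2/4\over u^2+h^2/4-\lambda}\; ,
\eeq
so that the product over $s$ telescopes. In the thermodynamic limit $j$,
$l$ and $u$ are large and $\ln\varphi\to\lambda/u^2$, which gives
$\Theta=2\lambda\,{\rm Im}\int_{-l/2}^{l/2}ds'\,[u+ih(j/2+s')]^{-2}$.
Restoring $L_x$, we get $\Theta=4\pi\lambda K/(hL_x)$ with
\beq
K={u\over u^2+{h^2\over 4}(k+k')^2}-{u\over u^2+{h^2\over 4}(k-k')^2}\; ,
\label{kernel}
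\eeq
where $u=v-v'$. This form fails only if $u$ and $k-k'$ are both
$O(1/L_x)$, a region that contributes $O(1/L_x)$ to Eq.~(\ref{strings}).

\section{Thermal quasi-particles and sound velocity}

For a state with smooth occupation numbers $f$, Eq.~(\ref{strings}) reads
\beq
p(k,v)=kv+{\lambda\over\pi h}\int dk'dv'\,K\,f\,\partial_{v'}p\; .
\label{intp}
\eeq
Let $\epsilon$ be the energy needed to add one string, labelled $0$, with
all other $p_b$ fixed. For the other rapidities this addition is
equivalent to shifting each $p_b$ by $\Theta_{0b}/L_y$. Hence
$\epsilon=\epsilon_0+L_y^{-1}\sum_b\Theta_{0b}\,
\partial\epsilon_b/\partial p_b$, that is
\beq
\epsilon(k,v)=\epsilon_0(k,v)
+{\lambda\over\pi h}\int dk'dv'\,K\,f\,\partial_{v'}\epsilon\; .
\label{inte}
\eeq
The kernel $K$ is the potential of a dipole and its image in the half
plane $k>0$. It vanishes at $k=0$ and satisfies
\beq
\Big(\partial_k^2+{h^2\over 4}\partial_v^2\Big)K
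=-\pi h\,\delta(k-k')\,\delta'(u)\; .
\eeq
The same operator annihilates $kv$ and $\epsilon_0$. Thus both $\Phi=p$
and $\Phi=\epsilon$ obey the local equation
\beq
\partial_k^2\Phi+\partial_v\Big[\Big({h^2\over 4}+\lambda f\Big)
\partial_v\Phi\Big]=0\; ,\qquad\Phi|_{k=0}=0\; .
\label{pde}
\eeq

In equilibrium $f=f_0(k)$, because the weight is $e^{-P_x/T}$ and the
counting is bosonic. Using $\int K\,du=0$ and
$\int uK\,du=-\pi h\min(k,k')$ we find $p=kv$ and
\beq
\epsilon=\epsilon_0+\lambda\int_0^\infty dk'\,k'f_0(k')\min(k,k')\; .
\eeq
The group velocity along $x$ is then
$(\partial_k\epsilon)_p=w(k)-v^2/2$, where
\beq
w(k)=\lambda I(k)-{h^2k^2\over 8}\; ,\quad
I(k)=\int_k^\infty{k'\,dk'\over e^{k'/T}-1}\; .
\label{w}
\eeq
Notice that
\beq
w'(k)=-k\,a(k)\; ,\qquad a(k)={h^2\over 4}+\lambda f_0(k)\; .
\label{a}
\eeq
The fastest quasi-particles are those with $k\to 0$ and $v=0$, and their
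excess velocity is $\delta c=w(0)=\pi^2\lambda T^2/6$. In ordinary units
their velocity is
\beq
c(T)=c_s\left[1+{\pi^2\over 6}\,{g^2\over h}
\Big({k_BT\over mc_s^2}\Big)^2\right] ,
\label{velocity}
\eeq
with $g$ and $h$ given by Eqs.~(\ref{gdef}) and (\ref{cubic}). We shall
see that $c(T)$ is the velocity of a sound wave at long times. For
$\gamma<0$ and small $g$ one recovers Eq.~(\ref{golden}), but
Eq.~(\ref{velocity}) is real and finite for every $\gamma$.

\section{Kinetic equation and density response}

A sound wave with $q\ll T$ acts on the quasi-particles as a slow field
$U=(1+\Lambda)\,\delta n/n$. A uniform $U$ adds exactly $UP_x$ to $H$, so
the local energy of a quasi-particle is $\tilde\epsilon=\epsilon+kU$.
There is no collision integral, since the occupation numbers label exact
eigenstates. Hypothesis (iii) is the Landau equation \cite{khala}
\beq
\partial_tf+\partial_k\tilde\epsilon\,\partial_xf
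-\partial_x\tilde\epsilon\,\partial_kf=0\; ,
\label{landau}
\eeq
written at fixed $p$ in the frame that moves with velocity $c_s$. In one
dimension the same equation is generalized hydrodynamics \cite{ghd}. The
equation of motion of $b_{\bf q}$, obtained from Eq.~(\ref{ham}) for
small $q$, closes the system:
\beq
\partial_tU+{\pi g^2\over 2}\,\partial_x
\int{dk\,dp\over(2\pi)^2}\,kf=\mbox{external force}\; .
\label{ueq}
\eeq

We linearize with perturbations proportional to $e^{iq(x-Wt)}$, where
${\rm Im}\,W>0$. Let $\sigma=\lambda\,\delta f$, and let $\delta p$ and
$\delta\epsilon$ be variations at fixed $k$ and $v$. The variation of
$\tilde\epsilon$ at fixed $k$ and $p$ is
$\Psi=\delta\epsilon-v\,\delta p+kU$. We introduce
\beqa
{\cal L}&=&\partial_k^2+a(k)\,\partial_v^2\; ,
\\
D&=&{\kappa^2+v^2\over 2}\; ,\qquad\kappa(k)=\sqrt{2[W-w(k)]}\; ,
\eeqa
with ${\rm Re}\,\kappa>0$. Equation (\ref{pde}) gives
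${\cal L}\,\delta p=-k\partial_v\sigma$ and
${\cal L}\,\delta\epsilon=-k\partial_v(v\sigma)$. The full linear problem
is therefore
\beqa
{\cal L}\,\delta p&=&-k\,\partial_v\sigma\; ,
\label{l1}\\
{\cal L}\,\Psi&=&-k\sigma-2a\,\partial_v\delta p\; ,
\label{l2}\\
D\,\sigma&=&-a'\,\Psi\; ,
\label{l3}\\
WU&=&1+{h\over 8\pi}\int dk\,dv\,k^2\sigma\; .
\label{l4}
\eeqa
The force is normalized so that $G(W)=U$. Both $\delta p$ and $\Psi-kU$
must vanish at $k=0$ and grow less than linearly at infinity. Under these
conditions ${\cal L}$ has no zero mode, as a Fourier transform in $v$
shows, so Eqs.~(\ref{l1}) and (\ref{l2}) are equivalent to the linearized
integral equations. The evolution is symmetric with respect to the
positive form
$\int dk\,dp\,|\delta f|^2/(-4\pi^2f_0')+2|U|^2/(\pi g^2)$, and hence the
solution is unique for ${\rm Im}\,W>0$.

This system can be solved exactly. Let $\xi(k,v)$ be the solution of
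\beq
{\cal L}\,\xi=2\,\partial_kD^{-2}=-{4ka\over D^3}
\label{xi}
\eeq
which vanishes at $k=0$ and at infinity, and let
${\cal E}=k\partial_k+v\partial_v+1$. We show that
\beq
\Psi=D\xi\; ,\quad\sigma=-a'\xi\; ,\quad
\partial_v\delta p={2k\over D^2}-{\cal E}\xi\; ,
\label{solution}
\eeq
with $\delta p$ odd in $v$. Equation (\ref{l3}) is evident. From
$\partial_kD=ka$ and $\partial_vD=v$ we get
\beqa
{\cal L}(D\xi)&=&D\,{\cal L}\xi+2a\,{\cal E}\xi+ka'\xi\; ,
\label{id1}\\
{\cal L}\,{\cal E}\xi&=&({\cal E}+2)\,{\cal L}\xi-ka'\partial_v^2\xi\; ,
\label{id2}\\
{\cal L}\,(kD^{-2})&=&({\cal E}+2)\,\partial_kD^{-2}\; ,
\label{id3}
\eeqa
where both sides of Eq.~(\ref{id3}) are equal to
$6ka(v^2+ak^2)/D^4-(8ka+2k^2a')/D^3$. Equation (\ref{id1}) gives
Eq.~(\ref{l2}). Equations (\ref{id2}) and (\ref{id3}) give the $v$
derivative of Eq.~(\ref{l1}), and Eq.~(\ref{l1}) follows because both of
its sides are odd in $v$.

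The boundary conditions and Eq.~(\ref{l4}) involve only
$X(k)=\int\xi\,dv$. Integrating Eq.~(\ref{xi}) we find
\beq
X'(k)=2\int{dv\over D^2}={4\pi\over\kappa^3}\; ,\qquad X(0)=0\; .
\eeq
It follows that $\int\partial_v\delta p\,dv=0$, so $\delta p$ vanishes at
large $|v|$. For large $k$ and small Fourier variable $s$ conjugate to
$v$, the transform of $\xi$ is $X(\infty)\,e^{-h|s|k/2}$. The far field
is thus
\beq
\xi\simeq{hX(\infty)\over 2\pi}\,{k\over v^2+h^2k^2/4}\; ,
\eeq
and $\Psi=D\xi$ has the required form $kU$, with $U=hX(\infty)/(4\pi)$.
Finally, $R=ak^2-\kappa^2$ satisfies $R'=k^2a'$, $R(\infty)=-2W$ and
$R/\kappa^3=-(k/\kappa)'$. An integration by parts yields
\beq
\int dk\,dv\,k^2\sigma=-\int_0^\infty R'X\,dk
=2WX(\infty)-{8\pi\over h}\; ,
\eeq
which is Eq.~(\ref{l4}). We have obtained our main result,
\beq
G(W)=h\int_0^\infty{dk\over
\left[2W+{h^2\over 4}k^2-{2g^2\over h}I(k)\right]^{3/2}}\; ,
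\label{main}
\eeq
where $h$ is the positive root of Eq.~(\ref{cubic}) and $I(k)$ is defined
in Eq.~(\ref{w}). At $T=0$ it reduces to $1/W$.

Since Eq.~(\ref{main}) depends on hypotheses (ii) and (iii), it is
important to compare it with calculations that use neither. With
$\kappa_0^2=2W+h^2k^2/4$, its expansion in powers of $I$ is
\beq
G={1\over W}+3g^2\!\int{I\,dk\over\kappa_0^5}
+{15\over 2}g^2\lambda\!\int{I^2dk\over\kappa_0^7}+\dots
\label{series}
\eeq
For $\gamma<0$ and $g\to 0$ we have $h^2\to-3\gamma$. Two integrations by
parts bring Eq.~(\ref{oneloop}) to the form
$\Pi=3g^2W^2\int I\kappa_0^{-5}dk$, so the one-loop diagram is reproduced
for every $W$.

A second test holds at all couplings. At large $|W|$ the two leading
terms of $\Pi$ measure equal-time averages per unit angle: the variance
of the phonon momentum, and its covariance with the momentum flux. The
thermal state is Gaussian, so we expect them to keep their one-loop
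values. Equation (\ref{oneloop}) gives
\beq
G={1\over W}+{6\zeta(3)g^2T^3\over(2W)^{5/2}}
+{45\zeta(5)g^2\gamma T^5\over(2W)^{7/2}}+\dots
\label{tail}
\eeq
In Eq.~(\ref{series}) the first coefficient is
$3g^2\int I\,dk=6\zeta(3)g^2T^3$, as it should be. The second is
\beq
{15\over 8}g^2\Big(4\lambda\int I^2dk-h^2\int k^2I\,dk\Big) ,
\label{second}
\eeq
which seems to depend on the root $h$. However,
$\int k^2I\,dk=8\zeta(5)T^5$, while expanding the Bose factors gives
\beqa
\int I^2dk&=&2\int k^2f_0I\,dk
\nonumber\\
&=&\left[12\zeta(4,1)+4\zeta(3,2)\right]T^5=2\zeta(5)T^5 .\quad
\eeqa
Here $\zeta(s,t)=\sum_{j>l\geq 1}j^{-s}l^{-t}$, and we used Euler's sums
$\zeta(4,1)=2\zeta(5)-\zeta(2)\zeta(3)$ and
$\zeta(3,2)=3\zeta(2)\zeta(3)-{11\over 2}\zeta(5)$. Equation
(\ref{second}) thus equals $15\zeta(5)g^2(\lambda-h^2)T^5$, which by
Eq.~(\ref{lambda}) is exactly the coefficient in Eq.~(\ref{tail}). The
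agreement includes the convex side, where the quasi-particles are very
different from phonons.

\section{Line shape and algebraic decay in the crossover}

The dynamic structure factor near the sound cone is proportional to
${\cal A}(W)=-{\rm Im}\,G(W+i0)/\pi$. It can be written as
\beq
{\cal A}(W)=g^2\!\int{dk\,dv\over 2\pi}\,
{-k^3f_0'\over(v^2+ak^2)^2}\,\delta\Big(W-w+{v^2\over 2}\Big) .
\label{spectral}
\eeq
Indeed, with $s=\sqrt{a}$, the integral over $v$ turns
$\int dW'{\cal A}(W')/(W-W')$ into
$-h\int dk\,s'(2ks+\kappa)/[s^2\kappa(ks+\kappa)^2]$. Since
$\kappa\kappa'=ks^2$, we have
\beq
{d\over dk}\,{1\over s\kappa(ks+\kappa)}
=-{s'(2ks+\kappa)\over s^2\kappa(ks+\kappa)^2}-{1\over\kappa^3}\; .
\eeq
The left side integrates to zero, and Eq.~(\ref{main}) is recovered.

Thus ${\cal A}$ is positive for $W<\delta c$ and vanishes for
$W>\delta c$. By Eq.~(\ref{tail}) it has unit weight, a tail
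$|W|^{-5/2}$, and zero mean. The last property explains why thermodynamic
formulas for the sound velocity show no $T^2$ term.

Near the upper edge the integral (\ref{main}) is dominated by small $k$,
where $w\simeq\delta c-\lambda Tk$. We find
\beq
G(W)\simeq{1\over\sqrt{\Gamma\,(W-\delta c)}}\; ,\qquad
\Gamma={2g^4T^2\over h^4}\; .
\label{edge}
\eeq
The sound pole has become a branch point. In the moving frame the
amplitude of a freely propagating wave,
${\cal C}(t)=\int dW{\cal A}(W)e^{-iqWt}$, is
\beq
{\cal C}(t)=h\,e^{-i\pi/4}\sqrt{qt\over 2\pi}
\int_0^\infty dk\,e^{-iqt\,w(k)}\; ,
\eeq
and for large $qt$
\beq
{\cal C}(t)\simeq{e^{i\pi/4}\,e^{-iq\,\delta c\,t}\over
\sqrt{\pi\Gamma qt}}\; .
\label{decay}
\eeq
At every coupling the wave ends up travelling with the velocity
(\ref{velocity}), and it decays algebraically.

If $W$ is measured in units of $h^2T^2$, the line depends on the single
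parameter
\beq
r={g^2\over h^3}=1+{3\gamma\over h^2}\; .
\eeq
Both limits of $r$ lead to the elementary form
\beq
G(W)={1\over W-W_0+\sqrt{\Gamma_0\,(W-W_0)}}\; .
\label{simple}
\eeq
For $r\ll 1$ the relevant wave numbers are $k\sim rT$, where
$w=\delta c-\lambda Tk-h^2k^2/8$. The integral gives $W_0=\delta c$ and
$\Gamma_0=\Gamma$. For $r\gg 1$ the term $\lambda I$ suppresses the
integrand below $k=T\ln r$ and is negligible above it. To leading order
in $\ln r$ this gives $-W_0=\Gamma_0=(hT\ln r)^2/8$.

We can now follow the crossover. In the BCS regime $c_s=v_F/\sqrt{2}$ and
$\Lambda=1/2$, so that $g^2=9/4$. The branch is strongly concave
\cite{vanloon}, with $\gamma\simeq-\epsilon_F^2/(3\Delta^2)$ at the
Gaussian level, where $\epsilon_F$ is the Fermi energy and $\Delta$ the
gap. Then $h\simeq\epsilon_F/\Delta$, $r\ll 1$, and
\beq
{c(T)\over c_s}-1\simeq{3\pi^2\over 8}\,
{\Delta\,(k_BT)^2\over\epsilon_F^3}\; .
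\eeq
The line is much narrower than its shift, since
$\Gamma/\delta c=12r/\pi^2$.

At the binding energy where $\gamma=0$ we have $r=1$ and $h=g^{2/3}$.
Instead of the divergence of Eq.~(\ref{golden}) we get
\beq
{c(T)\over c_s}-1={\pi^2\over 6}\,g^{4/3}
\Big({k_BT\over mc_s^2}\Big)^2 .
\eeq
With the mean-field equation of state, for orientation, this is
$2.8\,(k_BT/\epsilon_F)^2$. Here the width and the shift are comparable.

In the deep BEC regime $\gamma\to 1/4$, $\Lambda\to 1/2$ and
$c_s^2/v_F^2\simeq 1/(4\ell_B)$, with
$\ell_B=\ln(\epsilon_B/\epsilon_F)$ \cite{schick,he}. Hence
$h\simeq 3/(2\ell_B)$ and $r\simeq\ell_B^2/3$. The true edge tends to
$\delta c=\pi^2T^2/8$, but its weight becomes small. The bulk of the line
approaches Eq.~(\ref{simple}), logarithmically slowly, and lies below
$c_s$. Its width is of order $g^4T^2\ln^2 r$, against $g^2T^2$ in the
golden rule. Reference \cite{css} estimated that the golden-rule rate of
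a weakly interacting fluid is reduced by a factor of about three at long
wavelength. When $q/T\to 0$ is taken first, we find that the ratio of the
two widths tends to zero with $g$, and that the decay is not exponential.

\section{Conclusions}

We have obtained the long-wavelength propagator of collisionless sound in
the 2D BCS-BEC crossover to all orders in the phonon coupling. It gives
the leading temperature dependence of the sound velocity, the full line
shape, and a $t^{-1/2}$ decay of the wave. The binding energy enters only
through the zero-temperature quantities $c_s$, $\Lambda$ and $\gamma$,
which must be taken from microscopic theory or from experiment. The same
formulas therefore hold for any Galilean-invariant 2D superfluid whose
only gapless excitations are phonons.

The eigenstates (\ref{bethe}) and the solution (\ref{solution}) are
exact. The string hypothesis and the kinetic equation that connect them
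are supported by the tests of Section VI, but are not proved. Our results
are the leading ones at low temperature and do not apply near the
Berezinskii-Kosterlitz-Thouless transition. The line shape at
$\hbar c_sq\sim k_BT$, and the passage to two-fluid sound when $q\to 0$
at fixed $T$, remain to be calculated.

\end{document}
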